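\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Euclidean lengths of shortest arcs in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F45, 30C25, 30F35}

\begin{document}

\begin{abstract}
In a simply connected domain of area $A$, the Euclidean and hyperbolic lengths
of a hyperbolic geodesic satisfy the inequality $\pi\E^2\le A\HH$ of Beardon
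and Carne. We prove that a shortest geodesic in an arbitrary plane domain
satisfies $\pi\E^2\le A(\HH+C)$, where $C$ is an absolute constant. This is best
possible apart from the value of $C$. We obtain corresponding results for
analytic functions on Riemann surfaces, and we answer the questions of Beardon
and Carne about universal covering maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperbolic Riemann surface, that is, one covered by the unit disc
$\D$. Write $\lambda_X(z)|dz|$ for its metric of curvature $-1$, and $\rho$ and
$d\sigma$ for the associated distance and area element. An analytic function
$f:X\to\mathbb{C}$ multiplies infinitesimal lengths by the factor
$\Lambda=|f'|/\lambda_X$. Thus the area of its image, counted with
multiplicity, and the Euclidean length of the image of a curve $\gamma$ are
\[
A(f)=\int_X\Lambda^2\,d\sigma,\qquad
\E\big(f(\gamma)\big)=\int_\gamma\Lambda\,ds,
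\]
where $ds$ is hyperbolic arc length. Our aim is to bound $\E(f(\gamma))$ in terms
of $A(f)$ and the hyperbolic length $\HH(\gamma)$.

When $X=\D$ we write $\E(r,\theta)$ for the length of the image of
$[0,re^{i\theta}]$, and $\ell(r)=\rho(0,r)$. The basic estimate is that of Keogh
\cite{Keogh}.

\begin{known}
If $f$ is analytic in $\D$ and $A(f)<\infty$, then
$\E(r,\theta)=o(\ell(r)^{1/2})$ as $r\to1$, for every $\theta$.
\end{known}

Beardon and Carne \cite[Theorem 3.1]{BC} put this into an invariant form, from
which they derived its local versions.

\begin{known}
If $X$ is simply connected, then every geodesic segment $\gamma$ in $X$
satisfies
\[
\pi\,\E\big(f(\gamma)\big)^2\le A(f)\,\HH(\gamma).
\]
\end{known}

Carne \cite{Carne} extended Theorem A to the hyperbolic and spherical metrics on
the image. For multiply connected domains, \cite{BC} contains an estimate with
exponent $1/2$ along Euclidean rays (Theorem 3.5), but only estimates with
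exponent $1$ along hyperbolic geodesics (Theorems 9.1 and 10.1). Two examples
show what can be hoped for.

\begin{example}\label{ex}
(a) Let $X=\D$, $\gamma=[0,r]$ and $f(z)=-\log(1-rz)$. This function is
univalent, and $\E(f(\gamma))=A(f)/\pi=-\log(1-r^2)$. Hence
\[
\pi\,\E\big(f(\gamma)\big)^2=2A(f)\log\cosh\tfrac12\HH(\gamma)
>A(f)\big(\HH(\gamma)-\log4\big).
\]
(b) In the annulus $e^{-\pi/2}<|z|<e^{\pi/2}$ the unit circle is a geodesic on
which Euclidean and hyperbolic lengths agree \cite[Example 1.1]{BC}. The
inequality in Theorem B fails if we go round it many times.
\end{example}

We call $\gamma$ a \emph{shortest arc} if $\HH(\gamma)$ equals the distance
between its endpoints. A \emph{shortest line} is a complete geodesic all of
whose segments are shortest arcs. Any two points of $X$ are joined by a shortest
arc, and in a simply connected surface every geodesic segment is one. Our main
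result is that, for these arcs, Theorem B survives the loss of simple
connectivity with the same exponent and the same coefficient.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $f$ be
analytic on a hyperbolic Riemann surface $X$, with $A(f)<\infty$, and let
$\gamma$ be a shortest arc in $X$. Then
\begin{equation}\label{eq:main}
\pi\,\E\big(f(\gamma)\big)^2\le A(f)\big(\HH(\gamma)+\kappa\big),
\end{equation}
where we may take
\begin{enumerate}
\item[(i)] $\kappa=Cn$ if the fundamental group of $X$ is generated by $n\ge0$
elements;
\item[(ii)] $\kappa=C$ if $f$ is univalent, whatever the connectivity of $X$;
\item[(iii)] $\kappa=0$ if $\gamma$ lies on a shortest line that separates $X$.
\end{enumerate}
In particular, every shortest arc in every plane domain of finite area $A$
satisfies
\[
\pi\,\E(\gamma)^2\le A\big(\HH(\gamma)+C\big).
\]
\end{theorem}

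Each of (i) and (iii) contains Theorem B. By (ii) and Example \ref{ex}(a), the
supremum of $\pi\E(\gamma)^2/A$, over all plane domains and all shortest arcs of
hyperbolic length $H$, is $H+O(1)$. The obvious reductions to Theorem B do not
give this: cutting $X$ increases the hyperbolic metric, and passing to the
universal cover makes the area infinite.

If we accept a larger coefficient, a much simpler argument applies to all
surfaces and all curves.

\begin{theorem}\label{curves}
Let $f$ be analytic on a hyperbolic Riemann surface $X$, with $A(f)<\infty$. If
$\gamma$ is a curve of hyperbolic length $H$ whose endpoints are at distance
$d$, then
\[
\E\big(f(\gamma)\big)\le\sqrt{\frac{A(f)}{4\pi}}\,\Big(\sqrt{7d}+H-d\Big).
\]
Moreover, $\E(f(\gamma))=o(H^{1/2})$ for the initial segments of any infinitely
long curve along which $H-d=O(H^{1/2})$.
\end{theorem}

So the exponent $1/2$ can be lost only if $\gamma$ is much longer than the
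distance between its endpoints.

Now let $f:\D\to D$ be a universal covering map, and let $\mathcal L$ be the
limit set of the covering group. For bounded, finitely connected domains without
punctures, it was conjectured in \cite[Section 9]{BC} that
$\E(r,\theta)=O(\ell(r)^{1/2})$ when $e^{i\theta}\notin\mathcal L$, even if the
boundary is not smooth, and that points of $\mathcal L$ give exponents in
$(\frac12,1]$ which depend on the ray. It was also suggested there that every
exponent in $(0,1)$ occurs in some domain of finite area, and an infinitely
connected candidate was sketched. The next result settles these matters.

\begin{theorem}\label{cover}
Let $f:\D\to D$ be a universal covering map of a plane domain of finite area.
Then the following hold as $r\to1$.
\begin{enumerate}
\item[(i)] If $e^{i\theta}\notin\mathcal L$, then $\E(r,\theta)=o(\ell(r)^{1/2})$.
\item[(ii)] If $D$ is finitely connected and has no isolated boundary point,
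then $\E(r,\theta)\asymp\ell(r)$ uniformly for $e^{i\theta}\in\mathcal L$.
\item[(iii)] Suppose that $D$ has an isolated boundary point and is not
conformally a once-punctured disc. Then for every concave homeomorphism $\omega$
of $[0,\infty)$ there is a $\theta$ with $\E(r,\theta)\asymp\omega(\ell(r))$.
\end{enumerate}
\end{theorem}

Thus in the setting of the conjecture the exponent at a limit point is always
$1$, whereas a disc with two punctures exhibits every exponent in $(0,1]$.

The paper is arranged as follows. Theorem \ref{curves} is proved in Section 2.
Section 3 describes how the universal covering map can identify points near a
shortest arc. In Section 4 we use this to transfer test functions from the cover
to $X$, and in Section 5 we combine these with a Fourier argument to obtain the
coefficient $\pi$. Theorems \ref{main} and \ref{cover} are proved in Sections 6
and 7, and Section 8 states what remains open. The proofs of two geometric
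lemmas are in the Appendix. Except in Section 7, the letters $C$ and $c$ denote
positive absolute constants that may change from line to line. We write $B(z,R)$
for an open hyperbolic ball in $X$, and $t^\pm=\max(\pm t,0)$.

\section{The change of scale on a Riemann surface}

We use the following theorem of MacGregor \cite{MacGregor} (see also
\cite{ATU}), in which it matters that multiplicity is \emph{not} counted.

\begin{known}
If $F$ is analytic in $\D$, then the set $F(\D)$ has area at least
$\pi|F'(0)|^2$.
\end{known}

Apply this to $F(w)=f(p(w\tanh\frac12R))$, where $p:\D\to X$ is a covering map
with $p(0)=z$. Since $F(\D)=f(B(z,R))$, we obtain
\begin{equation}\label{eq:local}
4\pi\tanh^2(\tfrac12R)\,\Lambda(z)^2\le\int_{B(z,R)}\Lambda^2\,d\sigma
\qquad(0<R\le\infty),
\end{equation}
however small the injectivity radius at $z$ may be. In particular, $\Lambda$ is
bounded when $A(f)$ is finite.

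\begin{proof}[Proof of Theorem \ref{curves}]
As in \cite[Section 3]{Carne}, we enclose balls in shells about the initial
point. Parametrise $\gamma$ by hyperbolic arc length on $[0,H]$, put
$T(z)=\rho(\gamma(0),z)$, and define the continuous function $b\ge0$ by
\[
4\pi b(t)^2=\min\Big\{A(f),\ \frac74\int_{\{|T-t|<2\}}\Lambda^2\,d\sigma\Big\}.
\]
Since $\coth^21<7/4$, the cases $R=2$ and $R=\infty$ of \eqref{eq:local} give
$\Lambda\le b\circ T$. By Fubini's theorem, $4\pi\int b^2\le7A(f)$. The function
$t(s)=T(\gamma(s))$ is $1$-Lipschitz and runs from $0$ to $d$, so
\[
\E\big(f(\gamma)\big)\le\int_0^Hb(t(s))\,ds
=\int_0^db(t)\,dt+\int_0^Hb(t(s))\big(1-t'(s)\big)\,ds.
\]
We apply the Cauchy--Schwarz inequality to the first term, and bound the second
by $(H-d)\sup b$. This gives the stated inequality. Under the last hypothesis of
the theorem both terms are $o(H^{1/2})$, the first because $b\in L^2$ and the
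second because $b(t(s))\to0$.
\end{proof}

\section{The lifts of a shortest arc}

In Sections 3 to 6, $\gamma:J\to X$ is a shortest arc, parametrised by arc
length on a compact interval $J$. Thus $\rho(\gamma(s),\gamma(s'))=|s-s'|$. As
the universal cover we take the strip
\[
S=\{w=x+iy:|y|<\pi/2\},
\]
with metric $|dw|/\cos y$ and distance $\rho_S$. We choose the covering map
$p:S\to X$ so that $p=\gamma$ on $J$, and put $F=f\circ p$. Then
$\Lambda(p(w))=|F'(w)|\cos y$ and
\begin{equation}\label{eq:dist}
\cosh\rho_S(s,w)=\cosh(x-s)\sec y\qquad(s\in\R).
\end{equation}
The distance $r(y)$ from $w$ to $\R$ therefore satisfies $\cosh r(y)=\sec y$. We
put $L(y)=\log\sec y$.

Let $B$ be a ball with centre on $\gamma$ that contains neither endpoint of
$\gamma$. Then $B\cap\gamma$ is a single open arc, so $B\setminus\gamma$ has at
most two components. If it has two, we say that $B$ is \emph{split}. There is
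then an upper component, adjacent to the side $y>0$ of $\gamma$, and a lower
one. Let $R(s)$ be the supremum of the radii of the split balls with centre
$\gamma(s)$, and let $R(s)=0$ if $s$ is not interior to $J$. A ball centred on
$\gamma$ and contained in a split ball is split, so $R$ is $1$-Lipschitz on
$\R$. All our error terms will be measured by
\[
\varepsilon(x)=\big(1+R(x)\big)^{-3}.
\]
Note that $|\varepsilon'|\le3\varepsilon$ and
$\varepsilon(x)\le(1+|x-s|)^3\varepsilon(s)$.

The following lemma is proved in the Appendix.

\begin{lemma}\label{lifts}
There is an absolute constant $R_0$ such that the following holds. Let $w=x+iy$
and $w'=x'+iy'$ be distinct points with $p(w)=p(w')$, $R(x)\ge R_0$ and
$x'\in J$. Then
\begin{equation}\label{eq:collar}
L(y)+L(y')-\log2\ge\tfrac23.
\end{equation}
If also $R(x')\ge R_0$, then $|x-x'|\le L(y)+L(y')-\log2+\tfrac7{10}$.
\end{lemma}

We fix $R_0\ge10$ so large that, in addition, $\log(\pi(1+R)^3)<R/4$ for
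$R\ge R_0$.

Since $2L(1)-\log2<2/3$, the map $p$ is injective on the collar
$\{R(x)\ge R_0,\ |y|\le1\}$, and
\begin{equation}\label{eq:fermi}
\rho\big(p(x+iy),\gamma\big)=r(y)\qquad(R(x)\ge R_0,\ |y|\le1).
\end{equation}
Indeed, a nearest point of $\gamma$ is not an endpoint, so it provides a lift
$x'+iy'$ with $x'\in J$ and $|y'|\le|y|$. By \eqref{eq:collar} this lift is
$x+iy$.

To combine the two parts of the lemma, put
\[
l(y)=\big(L(y)-\tfrac12\log2\big)^+,\qquad
\tau(y)=l(y)+\tfrac{21}{20}\min\{l(y),\tfrac23\}.
\]
Then $\tau(y)=0$ for $|y|\le\pi/4$. For $w$ and $w'$ as in the lemma we have
$l(y)+l(y')\ge2/3$, so the two minima add up to at least $2/3$. Consequently
\begin{equation}\label{eq:tau}
|x-x'|\le\tau(y)+\tau(y')\quad\text{whenever $p(w)=p(w')$ and $R(x),R(x')\ge R_0$.}
\end{equation}

We need one numerical property of $\tau$. Write $h=\pi/2-y$, where
$\pi/4<y<\pi/2$. Then $\tau'=\cot h$, except where $\sin h>e^{-2/3}/\sqrt2$;
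there $h>0.36$ and $\tau'=\frac{41}{20}\cot h$. Since
$(h\cot h)^2\le(1-h^2/3)^2\le1-h^2/2$,
\begin{equation}\label{eq:number}
\int_{\pi/4}^{\pi/2}h^2(1+\tau'^2)\,dy
\le\int_0^{\pi/4}\Big(1+\frac{h^2}2\Big)dh
+3.21\int_{0.36}^{\pi/4}\Big(1-\frac{h^2}2\Big)dh<0.87+1.14<2.1.
\end{equation}

\section{Test functions}

Test forms supported in a collar are a familiar way to estimate periods; see
Buser and Sarnak \cite{BS} and Muetzel \cite{Muetzel}. To reach the coefficient
$\pi$ we must also use the area outside the collar, where $p$ need not be
injective. We do this by shrinking a test function until its values at the
different lifts of a point are compatible.

For a real Lipschitz function $\Phi$ of compact support, and $t\ge0$, let
\[
\Phi_t(x)=\min_{|s-x|\le t}\Phi^+(s)-\min_{|s-x|\le t}\Phi^-(s).
\]
This is the value of least modulus that $\Phi$ takes on $[x-t,x+t]$. It is a
signed form of the operation known as erosion, and it is Lipschitz in $(x,t)$.

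\begin{lemma}\label{erosion}
We have $|\partial_t\Phi_t|=|\partial_x\Phi_t|$ almost everywhere, and
$\int|\partial_x\Phi_t|^2\,dx\le\int|\Phi'|^2\,dx$ for almost every $t$.
\end{lemma}

\begin{proof}
The gradient vanishes almost everywhere on the set where $\Phi_t(x)=0$. Consider
a point $(x,t)$ outside this set at which $\Phi_t(x)$ is differentiable and
$\Phi'(x\pm t)$ exist. Choose $s\in[x-t,x+t]$ with $\Phi(s)=\Phi_t(x)$. If $s$ is
an interior point, then $|\Phi_t(x)|$ has a local maximum at $(x,t)$ and the
gradient is zero. If $s=x\pm t$, then the inequality
$|\Phi_{t'}(x')|\le|\Phi(x'\pm t')|$ is an equality at $(x,t)$, so the gradient
is $\Phi'(s)(1,\pm1)$. In this case $\pm\Phi(s)\Phi'(s)\le0$. Hence, for fixed
$t$, each $s$ with $\Phi'(s)\ne0$ arises from at most one $x$, and the lemma
follows.
\end{proof}

Let $W$ be the union of the balls $B(\gamma(s),R(s)/4)$, and let $W_+$ and $W_-$
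be the unions of their upper and lower components. If two of these balls meet,
and $R(s')\le R(s)$, then both lie in the split ball $B(\gamma(s),3R(s)/4)$.
Thus $W_+$ and $W_-$ are disjoint. We put
\[
Y_\pm=\{z\in W_\pm:\rho(z,\gamma)>r(\pi/4)\},\qquad
Q_\pm(\Phi)=\int_\R\Big(\frac4\pi|\Phi|^2+\frac{9\pi}8|\Phi'|^2
\pm\operatorname{Im}(\overline\Phi\Phi')\Big)dx.
\]

\begin{lemma}\label{extension}
Let $\Phi:\R\to\mathbb{C}$ be Lipschitz, with $|\Phi|,|\Phi'|\le N$, and suppose
that $\Phi(x)=0$ whenever $R(x)\le2R_0$. For each choice of sign there is a
measurable function $q:Y_\pm\to[0,CN]$ such that
\[
\Big|\int_\R\overline{\Phi(x)}F'(x\pm i\pi/4)\,dx\Big|
\le\int_{Y_\pm}q\Lambda\,d\sigma,\qquad
\int_{Y_\pm}q^2\,d\sigma\le Q_\pm(\Phi)+CN\int_\R\varepsilon|\Phi|\,dx.
\]
\end{lemma}

\begin{proof}
We treat $Y_+$, and suppose first that $\Phi$ is real. For $\pi/4\le y<\pi/2$
put $\Psi(x,y)=\Phi_{\tau(y)}(x)$ and $v_0=4h\Psi/\pi$, where $h=\pi/2-y$. Since
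\[
|\nabla(h\Psi)|^2=-\partial_y(h\Psi^2)+h^2|\nabla\Psi|^2
\]
and $2.1(4/\pi)^2<9\pi/8$, Lemma \ref{erosion} and \eqref{eq:number} give
\[
\iint|\nabla v_0|^2\,dx\,dy\le\int\Big(\frac4\pi\Phi^2+\frac{9\pi}8\Phi'^2\Big)dx.
\]
Also $|\nabla v_0|\le CN$ and $|v_0|\le Ch|\Phi(x)|$. Let $v=\zeta v_0$, where
$\zeta=\min\{1,(h/\varepsilon(x)-1)^+\}$. The term $v_0\nabla\zeta$ is bounded by
$C|\Phi(x)|$ and vanishes for $h>2\varepsilon(x)$. Hence $|\nabla v|\le CN$ and
\begin{equation}\label{eq:energy}
\iint|\nabla v|^2\,dx\,dy\le\int\Big(\frac4\pi\Phi^2+\frac{9\pi}8\Phi'^2\Big)dx
+CN\int\varepsilon|\Phi|\,dx.
\end{equation}
Moreover $v(x+i\pi/4)=\Phi(x)$, and $v$ is supported in the compact set
\[
\Sigma=\{R(x)\ge2R_0,\ \varepsilon(x)\le h\le\pi/4\}.
\]

For $w'\in\Sigma$ we have $r(y')\le\log(\pi/\varepsilon(x'))<R(x')/4$, so
$p(w')\in W$. If $p(w')\in\partial Y_+$, then its distance from $\gamma$ is
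$r(\pi/4)<1$, and a nearest point $\gamma(x)$ has $R(x)\ge\frac34R(x')-1>R_0$.
It follows from \eqref{eq:fermi} that $p(w')=p(x+i\pi/4)$, and that near any such
point $Y_+$ is the image of the side $y>\pi/4$.

For $z\in\overline{Y_+}$ define
\[
\chi(z)=\max v^+(w)-\max v^-(w),
\]
where the maxima are over the finitely many $w\in\Sigma$ with $p(w)=z$, and are
zero if there are none. By the last paragraph, each term is locally on
$\overline{Y_+}$ a maximum of finitely many Lipschitz functions. So $\chi$ is
Lipschitz and has compact support.

Now we use \eqref{eq:tau}. For two lifts $w,w'\in\Sigma$ of $z$, the intervals
$[x-\tau(y),x+\tau(y)]$ and $[x'-\tau(y'),x'+\tau(y')]$ meet. Therefore $v(w)$
and $v(w')$ cannot have opposite signs, and at most one of the two maxima is
non-zero. At almost every $z$, then, $d\chi$ is zero or corresponds to $dv$ at a
single lift. Hence the Dirichlet integral of $\chi$ is at most that of $v$, and
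its hyperbolic gradient is at most $CN$. Further, if $z=p(x+i\pi/4)$ with
$R(x)\ge R_0$, then every lift $w'\in\Sigma$ of $z$ has $|x-x'|\le\tau(y')$, so
that $v(w')$ lies between $0$ and $\Phi(x)$. Thus $\chi(z)=\Phi(x)$ at these
points, and $\chi=0$ on the rest of $\partial Y_+$.

For complex $\Phi$ we apply this construction to the real and imaginary parts,
obtaining $\chi=\chi_1+i\chi_2$, and we put
$q=2|\partial\chi/\partial z|/\lambda_X$. By Stokes' theorem,
\[
\int_\R\overline{\Phi(x)}F'(x+i\pi/4)\,dx=\int_{\partial Y_+}\overline\chi\,df
=\int_{Y_+}d\overline\chi\wedge df,
\]
and $|d\overline\chi\wedge df|=q\Lambda\,d\sigma$. Finally,
\[
\int_{Y_+}q^2\,d\sigma=\int_{Y_+}|\nabla\chi|^2\,d\sigma
+2\int_{Y_+}d\chi_1\wedge d\chi_2.
\]
The first term is estimated by \eqref{eq:energy}, and the second is
$\operatorname{Im}\int\overline\Phi\Phi'\,dx$, again by Stokes' theorem. For
$Y_-$ the boundary has the opposite orientation, so this last term changes sign.
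\end{proof}

\section{An integral inequality}

Let $\widehat\Phi(k)=(2\pi)^{-1/2}\int\Phi(x)e^{-ikx}\,dx$. Then
$Q_\pm(\Phi)=\int m_\pm|\widehat\Phi|^2\,dk$, where
\[
m_\pm(k)=\frac4\pi+\frac{9\pi}8k^2\pm k>0.
\]
The three terms in the next lemma correspond to the collar, to $Y_+$ and to
$Y_-$.

\begin{lemma}\label{symbol}
For all real $k$,
\[
M(k):=\int_{-\pi/4}^{\pi/4}e^{-2ky}\,dy+\frac{e^{-\pi k/2}}{m_+(k)}
+\frac{e^{\pi k/2}}{m_-(k)}\ \ge\ \pi.
\]
\end{lemma}

\begin{proof}
Put $t=\pi k/4$ and $P=1+\frac92t^2$. Using $\cosh2t\ge1+2t^2$ and
$t\sinh2t\ge2t^2$, we find that
\begin{align*}
\frac4\pi M(k)&=\frac{\sinh2t}t+2\,\frac{P\cosh2t+t\sinh2t}{P^2-t^2}\\
&\ge2+\frac43t^2+\frac{2+17t^2+18t^4}{1+8t^2+\frac{81}4t^4}
=4+\frac{t^2(14-71t^2+162t^4)}{6(P^2-t^2)}.
\end{align*}
The last term is non-negative because $71^2<4\cdot14\cdot162$.
\end{proof}

Let $\varphi$ be a measurable function with $|\varphi|\le1$ that vanishes
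outside $J$. We put
\[
I=\int\varepsilon|\varphi|\,dx,\qquad
\varphi^*(x)=\int\frac{|\varphi(s)|\,ds}{(1+|x-s|)^5},\qquad
U(x)=\sup_{B(p(x),1)}\Lambda.
\]
It is immediate that
\begin{equation}\label{eq:star}
\varphi^*\le C,\qquad\int_\R\varepsilon\varphi^*\,dx\le CI,\qquad
\int_{\R\setminus J}\varphi^*\,dx\le C.
\end{equation}

\begin{proposition}\label{key}
There is an absolute constant $K$ such that, if $A(f)<\infty$ and $\varphi$ is as
above, then some measurable $q:X\to[0,K]$ satisfies
\begin{align}
\pi\Big|\int_J\overline\varphi F'\,dx\Big|&\le\int_Xq\Lambda\,d\sigma
+C\int_\R\varepsilon\varphi^*U\,dx,\label{eq:key1}\\
\int_Xq^2\,d\sigma&\le\pi\int_J|\varphi|^2\,dx+CI.\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
Define $\psi_y$, for $|y|\le\pi/4$, and $\Phi_\pm$ by
\[
\widehat{\psi_y}=\frac{\pi e^{-ky}}{M}\,\widehat\varphi,\qquad
\widehat{\Phi_\pm}=\frac{\pi e^{\mp\pi k/4}}{m_\pm M}\,\widehat\varphi.
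\]
As $M(k)\ge k^{-1}\sinh(\pi k/2)$, these multipliers and each of their
derivatives decay exponentially, uniformly in $y$. Hence $|\psi_y|$,
$|\Phi_\pm|$ and $|\Phi_\pm'|$ are at most $C\varphi^*$. By Plancherel's theorem
and Lemma \ref{symbol},
\begin{equation}\label{eq:norm}
\int_{-\pi/4}^{\pi/4}\int_\R|\psi_y|^2\,dx\,dy+Q_+(\Phi_+)+Q_-(\Phi_-)
=\pi^2\int\frac{|\widehat\varphi|^2}M\,dk\le\pi\int|\varphi|^2\,dx.
\end{equation}
We also have
\begin{equation}\label{eq:reproduce}
\pi\int\overline\varphi F'\,dx
=\int_{-\pi/4}^{\pi/4}\int_\R\overline{\psi_y(x)}F'(x+iy)\,dx\,dy
+\sum_\pm\int_\R\overline{\Phi_\pm(x)}F'(x\pm i\pi/4)\,dx.
\end{equation}
To see this, note that $F'$ is bounded for $|y|\le1$, and replace it by
$F'(w)e^{-\delta w^2}$ with $\delta>0$. The Fourier transform of this function
at height $y$ is $e^{-ky}$ times its transform at height $0$, so for it
\eqref{eq:reproduce} follows from the definition of $M$. Then let $\delta\to0$
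and use dominated convergence.

Let $\vartheta=\min\{1,(R-2R_0)^+\}$, so that $\varepsilon\ge c$ wherever
$\vartheta\ne1$. Inserting the factor $\vartheta(x)$ in the integrals on the
right of \eqref{eq:reproduce} changes them by at most
$C\int\varepsilon\varphi^*U$. Similarly,
$Q_\pm(\vartheta\Phi_\pm)\le Q_\pm(\Phi_\pm)+C\int\varepsilon\varphi^*$.

On $Y_\pm$ let $q$ be given by Lemma \ref{extension} for $\vartheta\Phi_\pm$. For
$R(x)\ge R_0$ and $|y|\le\pi/4$ put
\[
q\big(p(x+iy)\big)=\vartheta(x)|\psi_y(x)|\cos y,
\]
which is legitimate because $p$ is injective there. These three regions of $X$
are disjoint, and we put $q=0$ elsewhere. Now \eqref{eq:key1} follows from
\eqref{eq:reproduce}, and \eqref{eq:key2} from \eqref{eq:norm} and
\eqref{eq:star}.
\end{proof}

For a separating line the error terms disappear.

\begin{theorem}\label{line}
If a shortest line $\Gamma$ separates the hyperbolic Riemann surface $X$, then
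every analytic function $f$ on $X$ satisfies
\[
\pi\int_\Gamma\Lambda^2\,ds\le A(f).
\]
\end{theorem}

\begin{proof}
We may assume that $A(f)<\infty$. Fix $\varphi$ of compact support with
$|\varphi|\le1$, and apply Proposition \ref{key} to the segment $J=[-j,j]$ of
$\Gamma$. The two sides of $\Gamma$ lie in different components of
$X\setminus\Gamma$, so $R(x)=(j-|x|)^+$. Thus $\varepsilon\to0$ boundedly as
$j\to\infty$. Since $\varphi^*$ is integrable and $U$ is bounded, we obtain
\[
\pi\Big|\int\overline\varphi F'\,dx\Big|\le\sqrt{\pi A(f)}\,\|\varphi\|_2.
\]
The result follows by duality.
\end{proof}

\section{A proof of Theorem \ref{main}}

Part (iii) follows from Theorem \ref{line} and the Cauchy--Schwarz inequality,
and it covers the simply connected case. So we assume that $X$ is not simply
connected, that $f$ is not constant, and that $J=[0,H]$. We write
$\E=\E(f(\gamma))$. It suffices to prove that
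\begin{equation}\label{eq:linear}
2\pi\E\le A(f)+\pi(H+\kappa),
\end{equation}
for \eqref{eq:main} results on applying this to $\pi\E f/A(f)$ in place of $f$.

Let $J_0=\{s\in J:|F'(s)|>\frac12\}$. In Proposition \ref{key} take
$\varphi=F'/|F'|$ on $J_0$ and $\varphi=0$ elsewhere, so that
$I=\int_{J_0}\varepsilon$. The errors will be absorbed by the area of the part
of $X$ where $\Lambda$ is large. Put
\[
d\mu=\big((\Lambda-K)^+\big)^2d\sigma,\qquad A^*=\mu(X),\qquad
V(x)=\mu\big(B(p(x),2)\big)^{1/2}.
\]
Since $0\le q\le K$, we have $2q\Lambda\le q^2+\Lambda^2-((\Lambda-K)^+)^2$. Balls
of radius $1$ have bounded hyperbolic area, so \eqref{eq:local} gives
\begin{equation}\label{eq:mu}
\Lambda(z)^2\le C\big(1+\mu(B(z,1))\big),\qquad\text{and hence}\quad U\le C(1+V).
\end{equation}
Also $V^2\le A^*$ on $\R$, and $\int_JV^2\le4A^*$ because $\gamma$ is a shortest
arc. Treating $J$ and its complement separately, we deduce from \eqref{eq:star}
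that
\[
\int_\R\varepsilon\varphi^*U\,dx\le CI+C\sqrt{IA^*}.
\]
Proposition \ref{key} now gives
\[
2\pi\int_{J_0}|F'|\,dx\le\pi|J_0|+A(f)-A^*+CI+C\sqrt{IA^*}.
\]
On $J\setminus J_0$ we have $2\pi|F'|\le\pi$. Therefore
\[
2\pi\E\le A(f)+\pi H-\tfrac12A^*+CI.
\]
So \eqref{eq:linear} will follow if, for each $\delta>0$, there is a $C_\delta$
depending only on $\delta$ such that
\begin{equation}\label{eq:goal}
I\le\delta A^*+C_\delta n\ \text{ in case (i)},\qquad
I\le\delta A^*+C_\delta\ \text{ in case (ii)}.
\end{equation}

\medskip\noindent\emph{Case} (i).
Let $\iota(s)$ be the injectivity radius of $X$ at $\gamma(s)$. Then
$R(s)\ge\min\{\iota(s),s,H-s\}$, so
\[
I\le1+\int_{J_0}(1+\iota)^{-3}\,ds.
\]
The surface is not compact, as $f$ is not constant. We may therefore use the
following lemma, which is proved in the Appendix.

\begin{lemma}\label{count}
Suppose that $X$ is not compact and that its fundamental group is generated by
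$n$ elements. If $0<\eta<1\le T$, then the set
$\{s\in J:\eta\le\iota(s)\le T\}$ has measure at most $Cn(T+\log(1/\eta))$.
\end{lemma}

Taking $T=1,2,4,\dots$, we see that the points with $\iota\ge\eta$ contribute at
most $Cn(1+\log(1/\eta))$ to the integral.

Suppose next that $s\in J_0$ and $\iota(s)<\eta<1/4$. There is then a point $w$
with $0<|w-s|<2\eta$ and $p(w)=p(s)$, so that $F(w)=F(s)$. By Cauchy's estimate,
$|F''|\le CU(s)$ within Euclidean distance $1/2$ of $s$. Taylor's formula gives
\[
\tfrac12<|F'(s)|\le C\eta\,U(s)\le C\eta\big(1+V(s)\big).
\]
For small $\eta$ this forces $V(s)\ge c/\eta$, so these points form a set of
measure at most $C\eta^2A^*$. Choosing $\eta$ small in terms of $\delta$ proves
\eqref{eq:goal}.

\medskip\noindent\emph{Case} (ii).
We identify $X$ with the plane domain $f(X)$, so that $\Lambda=1/\lambda_X$. Let
$d(z)$ be the Euclidean distance from $z$ to the nearer endpoint of $\gamma$, and
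put $B_s=B(\gamma(s),R(s)+1)$.

We claim that $B_s$ is not contained in the open Euclidean disc with centre
$\gamma(s)$ and radius $d(\gamma(s))$. If it were, it would contain neither
endpoint. Since it is not split, it would contain a closed curve that crosses
$\gamma$ exactly once. The winding numbers of this curve about the two endpoints
would differ by one. But both are zero, as the curve lies in a disc that omits
the endpoints. This proves the claim.

Let $T\ge1$ be large. Let $J_1$ be the set of $s\in J_0$ for which $\Lambda\le T$
on $B_s$, and let $J_2=J_0\setminus J_1$.

If $s\in J_1$, the claim gives $d(\gamma(s))\le T(R(s)+1)$. For
$z\in B(\gamma(s),1)$ we then have $d(z)\le T(R(s)+2)$, and so
$\varepsilon(s)\le27(1+d(z)/T)^{-3}$. This ball has Euclidean area at least $c$,
by \eqref{eq:local} and the definition of $J_0$. Also, a given $z$ belongs to it
only for $s$ in an interval of length $2$. Averaging over the ball and
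integrating in $s$, we find that
\[
\int_{J_1}\varepsilon\,ds\le C\iint_{\mathbb{C}}\frac{dx\,dy}{(1+d(z)/T)^3}\le CT^2.
\]

For $J_2$, take a maximal family of points $z_j$ in $\{\Lambda>T\}$ whose mutual
hyperbolic distances are at least $2$. By \eqref{eq:mu}, for large $T$ each of
the disjoint balls $B(z_j,1)$ has $\mu$-measure at least $cT^2$. So there are at
most $CA^*/T^2$ such points. If $s\in J_2$, then $\rho(\gamma(s),z_j)\le R(s)+3$
for some $j$. With $t_j=\rho(\gamma(0),z_j)$ this gives $|s-t_j|\le R(s)+3$.
Hence
\[
\int_{J_2}\varepsilon\,ds\le\sum_j\int_\R\frac{64\,ds}{(1+|s-t_j|)^3}
\le\frac{CA^*}{T^2}.
\]
Choosing $T$ large in terms of $\delta$ proves \eqref{eq:goal}, and with it
Theorem \ref{main}.\qed

\section{Covering maps}

We now prove Theorem \ref{cover}. In this section constants may depend on the
data in that theorem.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
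If $e^{i\theta}\notin\mathcal L$, the orbit of $0$ avoids a Euclidean
neighbourhood of $e^{i\theta}$. The formula
\[
\sinh^2\tfrac12\rho_\D(z,w)=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)}
\]
shows that the distance from $re^{i\theta}$ to this orbit is at least
$\ell(r)-C$. So $H-d$ is bounded along the image of the ray, and (i) follows
from Theorem \ref{curves} applied to the identity map of $D$.

In (ii) the covering group is finitely generated and has no parabolic elements,
so the hyperbolic convex hull of $\mathcal L$ has compact image in $D$. A ray
from $0$ to a point of $\mathcal L$ is never further from this hull than $0$ is.
The images of all such rays therefore lie in one compact subset of $D$, on which
$\lambda_D$ is bounded above and below.
\end{proof}

For (iii) we use the classical description of excursions into a cusp by
continued fractions (compare \cite{Series}). An excursion can have as much
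hyperbolic length as we please, while its Euclidean length stays between two
positive constants.

\begin{proof}[Proof of {\rm(iii)}]
Choose a covering map $P$ from the upper half-plane onto $D$ such that
$P(z+1)=P(z)$ and $P(z)$ tends to the isolated boundary point as
$\operatorname{Im}z\to\infty$. Then $P$ is an analytic function of $e^{2\pi iz}$
on $\D$, so
\begin{equation}\label{eq:cusp}
|P'(z)|\le Ce^{-2\pi\operatorname{Im}z}
\end{equation}
above any fixed positive height. As $D$ is not a once-punctured disc, some
covering transformation moves $\infty$. After a real translation of the variable
it has the form $\alpha-\beta/z$ with $\beta>0$. The group then contains the maps
$g_n(z)=n+\alpha-\beta/z$. For all large integers $n$,
\[
g_n([\beta,\infty])=[n+\alpha-1,n+\alpha]\subset[\beta,\infty],\qquad
g_n^{-1}([0,1])\subset[0,1].
\]

Given a sequence of large integers $n_k$, take $\xi_1$ in the intersection of
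the nested compact sets $g_{n_1}\cdots g_{n_k}([\beta,\infty])$. Put $\eta_1=0$,
$\xi_{k+1}=g_{n_k}^{-1}(\xi_k)$ and $\eta_{k+1}=g_{n_k}^{-1}(\eta_k)$. Then
$\eta_k\in[0,1]$ and $\xi_k=n_k+O(1)$. Let $\Gamma_k$ be the geodesic semicircle
from $\eta_k$ to $\xi_k$, and let $z_k$ be its first point at height $1$. The
points $z_k$ and $g_{n_k}(z_{k+1})-n_k$ lie in a fixed compact subset of the
half-plane. Hence the arc of $\Gamma_k$ from $z_k$ to $g_{n_k}(z_{k+1})$ runs
forwards, stays above a fixed height, and has hyperbolic length
$2\log n_k+O(1)$.

The image of this arc under $P$ has Euclidean length at least $c$, because its
first unit of hyperbolic length lies in a fixed compact set. The length is at
most $C$, by \eqref{eq:cusp} and the bound
$\int_0^\pi ae^{-2\pi a\sin t}\,dt\le1/2$ for $a>0$. These constants do not
depend on $(n_k)$. Since $g_{n_k}(\Gamma_{k+1})=\Gamma_k$, the images fit
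together to form a geodesic ray in $D$.

Let $N$ be large and put $t_k=\omega^{-1}(Nk)$. By concavity
$t_k-t_{k-1}\ge t_1$, and $t_1$ is large. Take
$n_k=\lceil\exp\frac12(t_k-t_{k-1})\rceil$. The first $k$ arcs then have total
hyperbolic length between $t_k/2$ and $2t_k$, and on this range $\omega$ lies
between $Nk/2$ and $2Nk$. Their images have total Euclidean length comparable
with $k$. By monotonicity, $\E\asymp\omega(\HH)$ along the ray as
$\HH\to\infty$.

Finally, lift this ray to $\D$, and let $e^{i\theta}$ be its endpoint. After a
shift of parameter, its hyperbolic distance from the radius to $e^{i\theta}$
decays exponentially. The function $|f'|/\lambda_\D=1/\lambda_D\circ f$ is
bounded by \eqref{eq:local}, and so, by Cauchy's estimate, it is Lipschitz for
the hyperbolic metric. The Euclidean lengths of the two images therefore differ
by $O(1)$.
\end{proof}

\section{Closing remarks}

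Example \ref{ex}(a) suggests that
\[
\pi\,\E\big(f(\gamma)\big)^2\le2A(f)\log\cosh\tfrac12\HH(\gamma)
\]
may hold for every shortest arc on every hyperbolic Riemann surface. We have not
proved this, nor that one can always take $\kappa=0$ in \eqref{eq:main}, and we
have not computed the constant $C$. For shortest arcs outside the three cases of
Theorem \ref{main}, our bound is the one given by Theorem \ref{curves}, namely
$\pi\E(f(\gamma))^2\le\frac74A(f)\HH(\gamma)$.

The loss in our argument occurs only near the ends of $\gamma$ and near short
loops that cross $\gamma$ once. Theorem \ref{line} shows that holes and handles
which stay on one side of $\gamma$ cost nothing, however many there are.

\appendix
\section{Hyperbolic geometry}

The proof of Lemma \ref{lifts} shows that the width of the collar can be taken
arbitrarily close to $\operatorname{arccosh}2$ when $R_0$ is large. The same
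width appears in Muetzel's work on short closed geodesics \cite{Muetzel}.

\begin{proof}[Proof of Lemma \ref{lifts}]
We write $o(1)$ for quantities that tend to zero, uniformly, as $R_0\to\infty$.

For the second assertion suppose, by symmetry, that $x\le x'$. The points
$x-R_0$ and $x'+R_0$ lie in $J$, and $\gamma$ is a shortest arc. So, by
\eqref{eq:dist},
\[
x'-x+2R_0\le\rho_S(x-R_0,w)+\rho_S(w',x'+R_0)\le L(y)+L(y')+2\log(2\cosh R_0).
\]
Thus $x'-x\le L(y)+L(y')+o(1)$, which suffices because $\log2<7/10$.

For \eqref{eq:collar} it is enough to show that $\cosh(r(y)+r(y'))\ge6.8$, since
then
\[
\sec y\sec y'\ge\tfrac12\big(1+\cosh(r(y)+r(y'))\big)\ge3.9>2e^{2/3}.
\]
Suppose that this fails, so that in particular $r(y)+r(y')<3$. Covering
transformations other than the identity have no fixed points in $S$, and $p$ is
injective on $J$. Hence the images of $J$ under the covering group are disjoint.

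Let $g_0$ be the covering transformation with $g_0(w')=w$. The geodesic segment
from $x$ to $g_0(x')$ has length at most $r(y)+r(y')$. It does not lie in $\R$,
since $g_0(x')\notin J$. Follow it from $x$ until it next meets
$p^{-1}(\gamma)$, at a point $g(x_1)$ with $x_1\in J$ and $g$ not the identity.
Put $\delta=x_1-x$; then $|\delta|<3$ because $\gamma$ is a shortest arc. The
open segment from $x$ to $g(x_1)$ projects into one component of
$B(\gamma(x),3)\setminus\gamma$, and this ball is split. So $g(x_1)$ and
$g^{-1}(x)$ lie strictly on the same side of $\R$.

Define a M\"obius map of the upper half-plane by $G(ie^{u-x_1})=ie^{g(u)-x}$ for
$u\in S$. Write $G(z)=(az+b)/(cz+d)$, with real coefficients and $ad-bc=1$. The
standard formula for displacement in terms of the matrix norm \cite{Beardon}
gives
\[
2\cosh\rho_S\big(x+t,g(x_1+t')\big)
=a^2e^{t'-t}+b^2e^{-t-t'}+c^2e^{t+t'}+d^2e^{t-t'}.
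\]
Taking $t=t'=0$, we have
\begin{equation}\label{eq:small}
a^2+b^2+c^2+d^2<13.6.
\end{equation}
If $|t|,|t'|\le R_0-3$, then the distance above is at least $|\delta+t'-t|$, as
$\gamma$ is a shortest arc. Taking $t'=-t=\pm(R_0-3)$, we find that
$a_0=ae^{-\delta/2}$ and $d_0=de^{\delta/2}$ satisfy
\[
|a_0|\ge1-o(1),\qquad|d_0|\ge1-o(1).
\]
In particular, $|a|$ and $|d|$ lie between positive absolute constants. The
trace of $g$ is $\pm(a_0+d_0)$, and $g$ is not elliptic, so $|a_0+d_0|\ge2$.

The real parts of $G(i)$ and $G^{-1}(i)$ have the same sign. This means that
\begin{equation}\label{eq:side}
(ac+bd)(ab+cd)=bc(a^2+d^2)+ad(b^2+c^2)<0.
\end{equation}
As $ad=1+bc$, it follows that $bc<0$.

Suppose that $ad>0$. Then \eqref{eq:side} gives
$|b/c|+|c/b|<|a/d|+|d/a|\le C$. Define $t$ and $t'$ by $e^{2t}=-ab/(cd)$ and
$e^{2t'}=-bd/(ac)$. They are bounded by an absolute constant, and
$G(ie^{t'})=ie^t$. For large $R_0$ this says that $g(J)$ meets $J$, which is
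false.

Hence $ad<0$. Now $a_0$ and $d_0$ have opposite signs, so one of them has modulus
at least $3-o(1)$. Thus $|ad|\ge3-o(1)$ and $|bc|=1+|ad|\ge4-o(1)$. This gives
$a^2+b^2+c^2+d^2\ge14-o(1)$, which contradicts \eqref{eq:small} when $R_0$ is
large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
In the given set choose a maximal family of points $s_j$ whose mutual distances
exceed $2T$. Each $\gamma(s_j)$ is the base point of a simple, non-contractible
geodesic loop of length $2\iota(s_j)\le2T$. These loops are disjoint, because
$\gamma$ is a shortest arc. If $X$ has genus $m$ and $e$ ends, then
$2m+e-1\le n$. Disjoint non-contractible simple loops in $X$ fall into at most
$3m-3+2e\le2n$ unoriented free homotopy classes.

Fix one class. There are a covering transformation $g$ and lifts $w_j$ of the
corresponding points $\gamma(s_j)$ such that
\[
2\eta\le\rho_S(w_j,g(w_j))\le2T.
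\]
If $g$ is hyperbolic, $\sinh\frac12\rho_S(w,g(w))$ is a constant multiple of
$\cosh t(w)$, where $t(w)$ is the distance to the axis. If $g$ is parabolic, it
is a constant multiple of $e^{t(w)}$, where $t(w)$ is the signed distance to an
invariant horocycle. (See \cite[Section 7.35]{Beardon}.) In both cases the
numbers $t(w_j)$ differ by at most
\[
\log\frac{2\sinh T}{\sinh\eta}\le T+\log(1/\eta).
\]

Take two lifts $w_i$ and $w_j$, on the same side of the axis if $g$ is
hyperbolic. We can move $w_i$ through at most this distance to reach the level
curve of $t$ through $w_j$. It is then within $2T$ of the orbit of $w_j$ under
$g$. Hence
\[
|s_i-s_j|=\rho(\gamma(s_i),\gamma(s_j))\le3T+\log(1/\eta).
\]
The points $s_j$ therefore lie in at most $4n$ intervals of this length. Every
point of the given set is within $2T$ of some $s_j$, so the set has measure at
most $4n(7T+\log(1/\eta))$.
\end{proof}

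\end{document}
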